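\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\newcommand{\CC}{\mathbb C}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\kb}{\tilde\kappa}
\newcommand{\kp}{\kappa^+}
\newcommand{\km}{\kappa^-}
\newcommand{\vac}{|0\rangle}
\newcommand{\vach}{|\hat 0\rangle}

\title{Modified Algebraic Bethe Ansatz without Separation of Variables:\\
a Short Proof for the Twisted XXX Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Belliard, Slavnov and Vallet on the
modified algebraic Bethe ansatz for the twisted XXX chain with arbitrary spins
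and inhomogeneities. Its main ingredient, an identity for products of null
twisted transfer matrices, is derived from Cramer's rule, a geometric series and
Lagrange interpolation. No eigenbasis is constructed. We recover both families of
Bethe vectors, their inhomogeneous Baxter T-Q equations and the quantum
Wronskian equation.
\end{abstract}

\section{Introduction}

When the boundary conditions of an integrable spin chain break the ${\rm U}(1)$
symmetry, its spectrum can be described by a Baxter T-Q equation with an
inhomogeneous term~\cite{CYSW13}. The \emph{modified algebraic Bethe ansatz}
(MABA), which originates in~\cite{BC13}, supplies the corresponding eigenvectors.
It requires one step that is absent from the usual algebraic Bethe
ansatz~\cite{STF79}. The transfer matrix contains a creation operator, so its
action on a Bethe vector produces a vector with one creation operator too many.
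This vector has to be expanded over Bethe vectors of the original length.

A basic example is the Heisenberg chain
\[
H=\sum_{k=1}^N\big(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}
+\sigma^z_k\sigma^z_{k+1}\big),
\]
where the Pauli matrices at site $N+1$ are those at site $1$ conjugated by a
non-diagonal twist. For this model the expansion was conjectured by Belliard and
Pimenta~\cite{BP15}. Belliard, Slavnov and Vallet~\cite{BSV18} proved it for
arbitrary spins, and as an operator identity that holds for every \emph{null
twisted transfer matrix} $\nu(z)=\Tr(VT(z))$, $\Det V=0$. Their result has since
been applied to partition functions of the six vertex model~\cite{BPS23}.

The identity follows from a sum of residues as soon as one knows that
$F(z)\nu(z)^{-1}$ is a polynomial, where $F$ is an explicit scalar polynomial.
This strategy appears in Cramp\'e's work on the exclusion process~\cite{Cra15},
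and the difficulty lies in controlling the inverse. The earlier proofs of such
expansions that we know all pass to a special basis of the space of states.
Cramp\'e uses the factorizing twist of~\cite{MS96} (see~\cite{Ter99} for higher
spins), and the open XXZ chain is treated in~\cite{ABGP15} by separation of
variables. In \cite[Appendix~B]{BSV18}, following~\cite{Nic13}, strings of
modified operators are applied to a rotated weight vector. The resulting vectors
are shown to be eigenvectors of $\nu(z)$, to be nonzero, and to form a basis when
the inhomogeneities are generic.

Here we show that no such basis is needed. For one site, $F(z)$ is the
determinant of $\nu(z)$, so the polynomiality is Cramer's rule. For a chain cut
in two, $\nu(z)^{-1}$ is an average of products of inverses of the same kind, one
for each piece, so the polynomiality follows by induction. The average is
Hadamard's classical integral for the termwise product of two power
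series~\cite{Had99}. This induction is our contribution. It uses neither the RTT
relation, nor a reference state, nor any condition on the inhomogeneities. For
the passage from the inverse to the operator identity we keep the argument
of~\cite{BSV18,Cra15}. We obtain Theorems~4.5, 4.9 and~4.10 of~\cite{BSV18} in
full, taking from the literature only the RTT relation.

Section~\ref{S:def} fixes the notation. Section~\ref{S:null} contains the whole
proof of the operator identity. In Section~\ref{S:MABA} we deduce the action of
the transfer matrix on the two families of Bethe vectors and the quantum
Wronskian equation, and Section~\ref{S:conc} concludes. The standard commutation
relations used in Section~\ref{S:MABA} are derived in Appendix~\ref{A:com}.

\section{Monodromy matrix and weight vectors}\label{S:def}

Fix a constant $c\neq0$, positive integer or half-integer spins $s_1,\dots,s_N$
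and arbitrary complex numbers $\theta_1,\dots,\theta_N$. Let $S_i^3$, $S_i^\pm$
be the spin $s_i$ operators on the $i$th factor of
$\bigotimes_{i=1}^N\CC^{2s_i+1}$, with $[S_i^3,S_i^\pm]=\pm S_i^\pm$ and
$[S_i^+,S_i^-]=2S_i^3$. The monodromy matrix $T(z)=(t_{jk}(z))_{j,k=1,2}$ is
\[
T(z)=L_1(z)\cdots L_N(z),\qquad
L_i(z)=\begin{pmatrix}x_i+S_i^3&S_i^-\\ S_i^+&x_i-S_i^3\end{pmatrix},\qquad
x_i=\frac{z-\theta_i}{c}+\frac12 .
\]
It is a polynomial in $z$ whose leading term is $(z/c)^N$ times the identity. It
satisfies the RTT relation (see, e.g.,~\cite{Fad96})
\begin{equation}\label{RTT}
R_{ab}(u-v)T_a(u)T_b(v)=T_b(v)T_a(u)R_{ab}(u-v),\qquad R(u)=\frac uc+P,
\end{equation}
where $P$ permutes the factors of $\CC^2\otimes\CC^2$. The matrix $R(u)$ commutes
with $A\otimes A$ for every numerical $2\times2$ matrix $A$. This has two
familiar consequences for numerical matrices $A$, $B$, $V$: the matrix $AT(z)B$
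again satisfies~\eqref{RTT}, and the operators $\Tr(VT(z))$, $z\in\CC$, commute
with one another. Traces are always taken over the auxiliary space $\CC^2$, whose
matrix units we denote by $E_{jk}$.

Let $\vac$ and $\vach$ be the tensor products of the highest and of the lowest
weight vectors. Each $L_i(z)$ acts on them as a triangular matrix, so
\begin{equation}\label{vac}
t_{jj}(z)\vac=\lambda_j(z)\vac,\quad t_{21}(z)\vac=0,\qquad
t_{jj}(z)\vach=\lambda_{3-j}(z)\vach,\quad t_{12}(z)\vach=0,
\end{equation}
with $\lambda_1(z)=\prod_i(x_i+s_i)$ and $\lambda_2(z)=\prod_i(x_i-s_i)$. We also
put
\[
S=\sum_{i=1}^N2s_i,\qquad F(z)=\prod_{i=1}^N\prod_{k=0}^{2s_i}(x_i+s_i-k),\qquad
g(u,v)=\frac c{u-v},\qquad f(u,v)=1+g(u,v).
\]
The leading term of $F(z)$ is $(z/c)^{S+N}$.

As in~\cite{BSV18}, a bar denotes a set of variables, and
$\bu_i=\bu\setminus\{u_i\}$. A set in place of an argument indicates a product
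over its elements, for instance $g(z,\bu)=\prod_j g(z,u_j)$ and
$t_{12}(\bu_i)=\prod_{j\neq i}t_{12}(u_j)$. Formulas that contain $f$ or $g$ are
identities between rational functions.

\section{Inverse and multiple product of a null twisted transfer matrix}
\label{S:null}

Let $V$ be a $2\times2$ matrix with $\Det V=0$, and let $\nu(z)=\Tr(VT(z))$. If
$\Tr V=1$, then $\nu(z)$ has leading term $(z/c)^N$. In that case
\[
G(z)=F(z)\nu(z)^{-1}
\]
is a well defined rational function, and $G(z)=(z/c)^S(1+O(1/z))$ as
$z\to\infty$.

\begin{prop}\label{P:inv}
If $\Det V=0$ and $\Tr V=1$, then $G(z)$ is a polynomial, necessarily with
leading term $(z/c)^S$.
\end{prop}

\begin{proof}
We use induction on $N$, for all such $V$ at once. The eigenvalues of $V$ are $1$
and $0$, so $V=UE_{11}U^{-1}$ with $U\in{\rm SL}_2(\CC)$.

For $N=1$ we have $\nu(z)=x_1+\pi(V-\frac12)$, where $\pi$ is the spin $s_1$
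representation of $\mathfrak{sl}_2$, which sends $E_{11}-\frac12$, $E_{12}$,
$E_{21}$ to $S_1^3$, $S_1^+$, $S_1^-$. Thus $\nu(z)$ is conjugate to $x_1+S_1^3$
and its determinant is $F(z)$. By Cramer's rule, $G(z)$ is a polynomial.

For $N>1$, cut the chain after the first site and write $F=F_1F_2$ accordingly.
Let $a_1,b_1$ be the entries of the first row of $U^{-1}L_1U$, and let $a_2,b_2$
be the entries of the first column of $U^{-1}L_2\cdots L_NU$. Operators with
different indices act on different sites and hence commute, and
\[
\nu(z)=\big(U^{-1}T(z)U\big)_{11}=a_1a_2+b_1b_2 .
\]
For every $\xi\in\CC$, the operators $a_1+\xi b_1$ and $a_2+\xi b_2$ are transfer
matrices of the two pieces, with the twists $U(E_{11}+\xi E_{21})U^{-1}$ and
$U(E_{11}+\xi E_{12})U^{-1}$. These twists again have determinant $0$ and trace
$1$. By induction,
\[
G_j(z,\xi)=F_j(z)(a_j+\xi b_j)^{-1},\qquad j=1,2,
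\]
are polynomials in $z$ whose degrees add up to $S$.

The leading term of each $L_i$ is scalar, so $a_j$ is invertible for large $z$
and $X_j=a_j^{-1}b_j=O(1/z)$. Choose $r$ such that $\|X_1\|,\|X_2\|<1$ for
$|z|>r$. For these $z$, expanding two geometric series gives
\[
\int_0^{2\pi}\big(1+e^{i\varphi}X_1\big)^{-1}\big(1-e^{-i\varphi}X_2\big)^{-1}
\frac{d\varphi}{2\pi}=\sum_{k\ge0}(-X_1)^kX_2^k=(1+X_1X_2)^{-1}.
\]
Multiplying on the right by $F(z)a_1^{-1}a_2^{-1}$, we obtain
\begin{equation}\label{avg}
\int_0^{2\pi}G_1\big(z,e^{i\varphi}\big)\,G_2\big(z,-e^{-i\varphi}\big)\,
\frac{d\varphi}{2\pi}=G(z).
\end{equation}
The integrand is a polynomial in $z$ of degree $S$. Its coefficients are
continuous in $\varphi$, being linear combinations of its values at $S+1$ fixed
points with $|z|>r$. Hence the rational function $G(z)$ agrees with a polynomial
for $|z|>r$, and so it is a polynomial.
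\end{proof}

The operator identity expresses the leading coefficient of $G$ through $S+1$ of
its values.

\begin{thm}[{\cite[Theorem~4.5]{BSV18}}]\label{T:prod}
For every $V$ with $\Det V=0$ and for $\#\bu=S$,
\begin{equation}\label{prod}
\nu(z)\nu(\bu)=\Tr(V)\Big(F(z)g(z,\bu)\nu(\bu)
+\sum_{i=1}^Sg(u_i,z)F(u_i)g(u_i,\bu_i)\nu(z)\nu(\bu_i)\Big).
\end{equation}
\end{thm}

\begin{proof}
Both sides are homogeneous polynomials of degree $S+1$ in $V$. A singular $V$ is
a column times a row, and so is a limit of singular matrices with nonzero trace.
We may therefore assume that $\Tr V=1$. Put $\bw=\{z,u_1,\dots,u_S\}$. By
Proposition~\ref{P:inv}, Lagrange interpolation gives
\[
G(y)=\sum_{j=1}^{S+1}G(w_j)\,g(w_j,\bw_j)\prod_{k\neq j}\frac{y-w_k}{c},
\qquad\text{whence}\qquad
1=\sum_{j=1}^{S+1}G(w_j)\,g(w_j,\bw_j)
\]
on comparing the coefficients of $(y/c)^S$. Multiply the last equality on the
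left by $\nu(\bw)$. The operators $\nu(w_j)$ commute, so
$\nu(\bw)G(w_j)=F(w_j)\nu(\bw_j)$, and we get~\eqref{prod}.
\end{proof}

\begin{rmk}
The proof applies directly when $\nu(z)$ has no eigenbasis. Take $N=2$,
$s_1=s_2=\frac12$, $\theta_1=\theta_2=0$ and $V=E_{11}$, and put
$p=z(z+c)/c^2$. On the plane $S_1^3+S_2^3=0$, the operator $\nu(z)$ is the Jordan
block $p+S_1^-S_2^+$, while $F(z)=p^2$ and $G(z)=p-S_1^-S_2^+$.
\end{rmk}

\section{Modified Bethe vectors and quantum Wronskian equation}\label{S:MABA}

We now consider the transfer matrix
\[
t(z)=\Tr(KT(z))=\kb t_{11}(z)+\kappa t_{22}(z)+\kp t_{21}(z)+\km t_{12}(z),\qquad
K=\begin{pmatrix}\kb&\kp\\ \km&\kappa\end{pmatrix},
\]
with $\kappa^\pm\neq0$. Let $\rho_1$, $\rho_2$ be any solution of
\begin{equation}\label{rho}
\kp\km-(\rho_1\kappa+\rho_2\kb)+\rho_1\rho_2=0,
\end{equation}
and put $\alpha=\kb-\rho_1$, $\delta=\kappa-\rho_2$. The modified creation
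operators are
\begin{align*}
\nu_{12}(z)&=t_{12}(z)+\frac{\rho_1}{\km}t_{11}(z)+\frac{\rho_2}{\km}t_{22}(z)
+\frac{\rho_1\rho_2}{(\km)^2}t_{21}(z),\\
\nu_{21}(z)&=t_{21}(z)+\frac{\rho_1}{\kp}t_{11}(z)+\frac{\rho_2}{\kp}t_{22}(z)
+\frac{\rho_1\rho_2}{(\kp)^2}t_{12}(z).
\end{align*}
In~\cite{BSV18} both carry a constant factor $\mu$. We omit it, since it only
rescales the Bethe vectors.

\begin{thm}[{\cite[Theorem~4.9]{BSV18}}]\label{T:act}
For $\#\bu=\#\bv=S$,
\begin{align}
t(z)\nu_{12}(\bu)\vac&=\Lambda(z,\bu)\nu_{12}(\bu)\vac
+\sum_{i=1}^Sg(u_i,z)E(u_i,\bu_i)\nu_{12}(z)\nu_{12}(\bu_i)\vac,\label{act1}\\
t(z)\nu_{21}(\bv)\vach&=\hat\Lambda(z,\bv)\nu_{21}(\bv)\vach
+\sum_{i=1}^Sg(v_i,z)\hat E(v_i,\bv_i)\nu_{21}(z)\nu_{21}(\bv_i)\vach,\label{act2}
\end{align}
where
\begin{align*}
\Lambda(z,\bu)&=\alpha\lambda_1(z)f(\bu,z)+\delta\lambda_2(z)f(z,\bu)
+(\rho_1+\rho_2)F(z)g(z,\bu),\\
E(u_i,\bu_i)&=-\alpha\lambda_1(u_i)f(\bu_i,u_i)+\delta\lambda_2(u_i)f(u_i,\bu_i)
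+(\rho_1+\rho_2)F(u_i)g(u_i,\bu_i),
\end{align*}
and $\hat\Lambda$, $\hat E$ are given by the same formulas with $\alpha$ and
$\delta$ exchanged. In particular, if $E(u_i,\bu_i)=0$ for all $i$, then $t(z)$
multiplies $\nu_{12}(\bu)\vac$ by $\Lambda(z,\bu)$. If $\hat E(v_i,\bv_i)=0$ for
all $i$, then $t(z)$ multiplies $\nu_{21}(\bv)\vach$ by $\hat\Lambda(z,\bv)$.
\end{thm}

\begin{proof}
We complete $\nu_{12}$ to a solution of~\eqref{RTT} by triangular
matrices:\footnote{The freedom in the choice of the two diagonal operators is
described in \cite[Section~3]{BPS23}. The triangular choice avoids the additional
terms that their actions on $\vac$ have in~\cite{BP15,BSV18}.}
\[
\begin{pmatrix}1&\rho_2/\km\\0&1\end{pmatrix}T(z)
\begin{pmatrix}1&\rho_1/\km\\0&1\end{pmatrix}
=\begin{pmatrix}\mathcal A(z)&\nu_{12}(z)\\ t_{21}(z)&\mathcal D(z)\end{pmatrix}.
\]
Here $\mathcal A=t_{11}+(\rho_2/\km)t_{21}$ and
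$\mathcal D=t_{22}+(\rho_1/\km)t_{21}$, so that
$\mathcal A(z)\vac=\lambda_1(z)\vac$ and $\mathcal D(z)\vac=\lambda_2(z)\vac$.
Moreover,
\begin{equation}\label{split}
t(z)=\alpha\mathcal A(z)+\delta\mathcal D(z)+\km\nu_{12}(z).
\end{equation}
Indeed, the coefficients of $t_{11}$, $t_{22}$ and $t_{12}$ agree by definition,
and those of $t_{21}$ agree by~\eqref{rho}.

Apply~\eqref{split} to $\nu_{12}(\bu)\vac$. By the usual
relations~\eqref{comA} and~\eqref{comD}, the operators $\alpha\mathcal A(z)$ and
$\delta\mathcal D(z)$ contribute the first and the second terms of $\Lambda$ and
$E$. The third terms are given by Theorem~\ref{T:prod}, because
\[
\km\nu_{12}(z)=\Tr(VT(z)),\qquad
V=\begin{pmatrix}\rho_1&\rho_1\rho_2/\km\\ \km&\rho_2\end{pmatrix},\qquad
\Det V=0,\qquad \Tr V=\rho_1+\rho_2 .
\]
This proves~\eqref{act1}.

Now replace $T$ by $\sigma^xT\sigma^x$, that is, $t_{jk}$ by $t_{3-j,3-k}$, and
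make the exchanges $\vac\leftrightarrow\vach$, $\kb\leftrightarrow\kappa$,
$\kp\leftrightarrow\km$, $\rho_1\leftrightarrow\rho_2$. This preserves $t(z)$,
the relations \eqref{RTT}, \eqref{vac}, \eqref{rho}, and Theorem~\ref{T:prod}, in
which it only conjugates $V$. It exchanges $\nu_{12}$ with $\nu_{21}$ and
$\alpha$ with $\delta$. The same argument therefore proves~\eqref{act2}.
\end{proof}

\begin{rmk}
If $\rho_1+\rho_2\neq0$, then Proposition~\ref{P:inv} shows that $\nu_{12}(u)$
and $\nu_{21}(u)$ are invertible whenever $F(u)\neq0$. The Bethe vectors are then
nonzero as long as their parameters avoid the zeros of $F$.
\end{rmk}

In terms of the polynomials $Q^+(z)=1/g(z,\bu)$ and $Q^-(z)=1/g(z,\bv)$, the
formulas for $\Lambda$ and $\hat\Lambda$ are the inhomogeneous T-Q equations
\begin{align}
\Lambda(z,\bu)Q^+(z)&=\alpha\lambda_1(z)Q^+(z-c)+\delta\lambda_2(z)Q^+(z+c)
+(\rho_1+\rho_2)F(z),\label{TQ1}\\
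\hat\Lambda(z,\bv)Q^-(z)&=\delta\lambda_1(z)Q^-(z-c)+\alpha\lambda_2(z)Q^-(z+c)
+(\rho_1+\rho_2)F(z).\label{TQ2}
\end{align}
For completeness we eliminate the eigenvalue between them, as is done
in~\cite{BSV18}. Put $\lambda(z)=F(z)/\lambda_1(z)$. The shift $z\to z+c$ adds
$1$ to each $x_i$, so we also have $\lambda(z+c)=F(z)/\lambda_2(z)$.

\begin{thm}[{\cite[Theorem~4.10]{BSV18}}]
If $\Lambda(z,\bu)=\hat\Lambda(z,\bv)$ for all $z$, then
\begin{gather*}
W(z)-W(z+c)=(\rho_1+\rho_2)\big(Q^+(z)-Q^-(z)\big),\\
W(z)=\frac{\alpha Q^+(z-c)Q^-(z)-\delta Q^+(z)Q^-(z-c)}{\lambda(z)}.
\end{gather*}
\end{thm}

\begin{proof}
Subtracting $Q^+(z)$ times~\eqref{TQ2} from $Q^-(z)$ times~\eqref{TQ1} gives
\[
0=\lambda_1(z)\lambda(z)W(z)-\lambda_2(z)\lambda(z+c)W(z+c)
+(\rho_1+\rho_2)F(z)\big(Q^-(z)-Q^+(z)\big).
\]
It remains to divide by $F(z)$.
\end{proof}

\section{Conclusion}\label{S:conc}

The function $F$ in the inhomogeneous term of the T-Q equation is a product of
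one-site determinants. Formula~\eqref{avg} explains why this product clears the
denominators of $\nu(z)^{-1}$ for the whole chain. With this fact in hand, the
MABA for the twisted XXX chain reduces to Lagrange interpolation and the usual
commutation relations. Like~\cite{BSV18}, we have not addressed the completeness
of the solutions of the Bethe equations.

The induction closes because all twists with determinant $0$ and trace $1$ are
treated together. It would be interesting to find a family with the same property
for double-row monodromy matrices, which could shorten the proofs for open chains
in~\cite{ABGP15,Cra15}.

\appendix
\section{Multiple commutation relations}\label{A:com}

We recall the standard computation of~\cite{STF79}, valid for any solution
of~\eqref{RTT}. In components, that relation reads
$[t_{ij}(u),t_{kl}(v)]=g(u,v)\big(t_{kj}(v)t_{il}(u)-t_{kj}(u)t_{il}(v)\big)$.
It shows that the operators $t_{12}(u)$ commute, and it contains the case
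$\#\bu=1$ of
\begin{align}
t_{11}(z)t_{12}(\bu)&=f(\bu,z)t_{12}(\bu)t_{11}(z)
-\sum_ig(u_i,z)f(\bu_i,u_i)t_{12}(z)t_{12}(\bu_i)t_{11}(u_i),\label{comA}\\
t_{22}(z)t_{12}(\bu)&=f(z,\bu)t_{12}(\bu)t_{22}(z)
+\sum_ig(u_i,z)f(u_i,\bu_i)t_{12}(z)t_{12}(\bu_i)t_{22}(u_i).\label{comD}
\end{align}
To add a variable $v$ to the set $\bu$ in~\eqref{comA}, write
\[
t_{11}(z)t_{12}(v)t_{12}(\bu)
=\big(f(v,z)t_{12}(v)t_{11}(z)-g(v,z)t_{12}(z)t_{11}(v)\big)t_{12}(\bu)
\]
and apply~\eqref{comA} to both terms. The terms ending in $t_{11}(z)$ and
$t_{11}(v)$ have the required form. So do those ending in $t_{11}(u_i)$, since
$f(v,z)g(u_i,z)-g(v,z)g(u_i,v)=g(u_i,z)f(v,u_i)$. The proof of~\eqref{comD} is
the same with $c$ replaced by $-c$.

\end{document}
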